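\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm,mathrsfs,times}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{problem}{Problem}
\newtheorem{claim}{Claim}

\newcommand{\NN}{{\mathbb N}}

\title[A finite form of the jump of the profile]{A finite form of the jump from polynomial to exponential profile. Application to hereditary classes of ordered structures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Oudrar and Pouzet proved that a hereditary class of finite ordered structures has an at least exponential profile, unless its members have interval decompositions with a bounded number of blocks. We prove a quantitative form of this result which involves only one structure and one value of its profile. Let $w_k(n)$ be the coefficient of $X^n$ in $1/(1-X-X^k)$. Suppose that, for a single $n\geq k$, an ordered structure of arity at most $k$ has fewer than $w_k(n)$ non-isomorphic restrictions on $n$ elements. Then it has an interval decomposition into at most $200n$ blocks, of which at most $\lfloor n/k\rfloor$ have more than $n$ elements. The structure and its signature may be finite or infinite. The numbers $w_k(n)$ and $\lfloor n/k\rfloor$ are best possible, and $200n$ is best possible up to the absolute factor $200$, for all $k$ and $n$. We also obtain the least polynomial profile of each degree in each arity. The proof replaces Ramsey's theorem by a shattering argument.
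\end{abstract}

\maketitle

\section{Introduction and presentation of the results}

For a class $\mathscr C$ of finite relational structures, let $\varphi_{\mathscr C}(n)$ be the number of isomorphism types of its $n$-element members. The function $\varphi_{\mathscr C}$ is the \emph{profile} of $\mathscr C$, and the profile $\varphi_R$ of a structure $R$ is that of the class of its finite restrictions (see \cite{pouzet} for a survey). When $\mathscr C$ is \emph{hereditary}, that is closed under restrictions, and its members carry a linear order, the profile jumps from polynomial to exponential growth. The lower bound in the exponential case is the Fibonacci sequence for permutations (Kaiser and Klazar \cite{KK}), for ordered graphs (Balogh, Bollob\'as and Morris \cite{BBM}) and for ordered binary structures (Klazar \cite{klazar}, see also Oudrar \cite{oudrar}). Han\v{c}l and Klazar \cite{HK} found the exact bound for ordered $3$-uniform hypergraphs, for $n\geq 23$. Oudrar and Pouzet \cite{OP} established the jump for every finite signature.

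These results concern whole classes. In this paper we show that the jump already takes place inside a single finite structure, and we locate it up to an absolute constant factor.

An \emph{ordered structure} is a relational structure $R:=(V,\leq,(\rho_j)_{j\in J})$ in which $\leq$ is a linear order. It has \emph{arity at most $k$} if each $\rho_j$ has arity at most $k$. Throughout, $k\geq1$, and we do not require $J$ to be finite. Given a partition of $V$, the \emph{shape} of a finite set $S\subseteq V$ is the family of the numbers $|S\cap I|$, where $I$ runs over the blocks. An \emph{interval decomposition} of $R$ is a partition of $V$ into intervals such that finite sets of the same shape induce isomorphic structures.

The main theorem of \cite{OP} is the following alternative for a hereditary class of finite ordered structures with a finite signature. Either its members have interval decompositions with a bounded number of blocks, and then the profile is eventually a polynomial, or the profile is at least exponential. The proof goes through an infinite structure, well-quasi-ordering and Ramsey's theorem. It does not say how many blocks force a given value of the profile to be large, and the base of the exponential depends on a threshold taken from reconstruction theory.

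To state our results, set
\[
w_{k,d}(n):=\sum_{j=0}^{\min(d,\lfloor n/k\rfloor)}\binom{n-(k-1)j}{j},
\qquad w_k(n):=w_{k,\lfloor n/k\rfloor}(n).
\]
Thus $w_k(n)=1$ for $n<k$ and $w_k(n)=w_k(n-1)+w_k(n-k)$ for $n\geq k$.

\begin{theorem}\label{thm:main}
Let $R$ be an ordered structure of arity at most $k$, finite or infinite. If $\varphi_R(n)<w_k(n)$ for some $n\geq k$, then $R$ has an interval decomposition into at most $200n$ blocks, of which at most $\lfloor n/k\rfloor$ have more than $n$ elements.
\end{theorem}

For all $n\geq k$, the statement becomes false if $w_k(n)$ is increased, if $\lfloor n/k\rfloor$ is decreased, or if $200n$ is replaced by $n-1$ (Subsection \ref{sub:examples}). We know of no earlier linear bound on the number of blocks for any $k\geq2$, even for ordered graphs.

For classes, we obtain an effective form of the theorem of Oudrar and Pouzet, in which one value of the profile controls all the later ones.

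\begin{theorem}\label{thm:classes}
Let $\mathscr C$ be a hereditary class of finite ordered structures of arity at most $k$. Suppose that $\varphi_{\mathscr C}(n)<w_k(n)$ for some $n\geq k$. Then:
\begin{enumerate}
\item every member of $\mathscr C$ has an interval decomposition into at most $200n$ blocks;
\item $\varphi_{\mathscr C}(m)\leq(2m/n)^{\kappa n}$ for all $m\geq n$, where $\kappa$ depends only on $k$;
\item $\varphi_{\mathscr C}$ is eventually zero, or eventually a polynomial of degree $d<\lfloor n/k\rfloor$; in the latter case $\varphi_{\mathscr C}(m)\geq w_{k,d}(m)$ for every $m$.
\end{enumerate}
\end{theorem}

In particular, a profile which is not eventually a polynomial is at least $w_k$ everywhere. For $k=2$ this is the Fibonacci bound, and $w_3$ is the sequence of \cite{HK}. The bound $w_{k,d}$ is attained for all $k$ and $d$. For ordered graphs it goes back to \cite{BBM}, and the bound $w_{k,1}(m)=m-k+2$ for unbounded profiles is in \cite{HK}.

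The proof of Theorem \ref{thm:main} is in three steps. We identify the domain of a finite ordered structure $R$ with $[N]:=\{1,\dots,N\}$, and call $p\in[N-1]$ a \emph{break} if deleting $p$ and deleting $p+1$ give non-isomorphic structures. Cutting $[N]$ after each break gives the coarsest interval decomposition of $R$. We call its blocks the \emph{components} of $R$.

The first step is a reduction to hypergraphs. To each break we attach a $k$-element set which detects it and is least in the colexicographic order. Suitable families of these sets form ordered hypergraphs. We show that $\varphi_R(n)$ is at least the number of types of $n$-vertex subhypergraphs, \emph{not necessarily induced}, of such a hypergraph (Proposition \ref{prop:reduction}). No information on the other $k$-element sets is needed, which is why Ramsey's theorem can be avoided.

In the second step we count these subhypergraphs when there are many breaks.

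\begin{theorem}\label{thm:spread}
Let $R$ be a finite ordered structure of arity at most $k$, and let $n\geq k$. If $R$ has $33\lfloor n/k\rfloor$ breaks at mutual distances at least $6k$, then $\varphi_R(n)\geq w_k(n)$.
\end{theorem}

In the third step we treat large components. Here no constant factor is lost.

\begin{theorem}\label{thm:large}
Let $R$ be a finite ordered structure of arity at most $k$, and let $n\geq k$. If $R$ has $d+1$ components with more than $n$ elements each, then $\varphi_R(n)\geq w_{k,d}(n)$.
\end{theorem}

The constants in Theorem \ref{thm:spread} do not depend on $k$. The theorem therefore remains useful when $k$ is replaced by a number much larger than the arity, as in the following corollary.

\begin{corollary}\label{cor:short}
Let $\ell\geq k$ and let $R$ be an ordered structure of arity at most $k$ on $N$ elements. If no component of $R$ has more than $\ell$ elements, then $R$ has at least $(\ell+1)^{\lfloor N/(500\ell)\rfloor}$ non-isomorphic restrictions.
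\end{corollary}

\begin{proof}
Set $t:=\lfloor N/(500\ell)\rfloor$. We may suppose $t\geq1$. Each interval $[7\ell i+1,7\ell i+\ell]$ with $0\leq i<66t$ contains a break. Theorem \ref{thm:spread}, with $\ell$ in place of $k$, gives $\varphi_R(2\ell t)\geq w_\ell(2\ell t)$. The latter number counts the families of disjoint $\ell$-element intervals of $[2\ell t]$. Choosing one interval in each of $t$ consecutive segments of length $2\ell$ gives $(\ell+1)^t$ such families.
\end{proof}

Only the factor $500$ can be improved, since a structure with $N/\ell$ components of size $\ell$ has at most $(\ell+1)^{N/\ell}$ non-isomorphic restrictions. One may compare this with Shelah's theorem \cite{shelah} that graphs whose cliques and independent sets have logarithmic size have exponentially many non-isomorphic induced subgraphs.

We have not determined the best absolute constant in Theorem \ref{thm:main}. It lies between $2$ and $200$.

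\begin{problem}
Does Theorem \ref{thm:main} hold with $2n$ in place of $200n$?
\end{problem}

Section \ref{sec:breaks} collects the elementary properties of breaks. Section \ref{sec:hyper} contains the reduction to hypergraphs and the main count. The theorems are proved in Section \ref{sec:proofs}. Section \ref{sec:last} gives the extremal examples and two complements, one for structures of unbounded arity and one for structures with few components.

\section{Interval decompositions and breaks}\label{sec:breaks}

In this section we describe interval decompositions by means of breaks, and we reduce Theorem \ref{thm:main} to finite structures.

\subsection{Breaks and witnesses}

We write $R_{\restriction S}$ for the restriction of $R$ to $S$, and $S\cong S'$ when $R_{\restriction S}$ and $R_{\restriction S'}$ are isomorphic. We abbreviate $A\cup\{x\}$ and $A\setminus\{x\}$ to $A+x$ and $A-x$. For subsets of a chain, $A<B$ means that every element of $A$ precedes every element of $B$.

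The only possible isomorphism between two finite ordered structures is the increasing bijection. If the arity is at most $k$ and there are at least $k$ elements, this bijection is an isomorphism if and only if it is one on every $k$-element subset.

\begin{lemma}\label{lem:breaks}
Let $R$ be an ordered structure on $[N]$. A partition of $[N]$ into intervals is an interval decomposition if and only if it separates $p$ from $p+1$ for every break $p$.
\end{lemma}

\begin{proof}
If $p$ and $p+1$ lie in one block, then $[N]-p$ and $[N]-(p+1)$ have the same shape. So the condition is necessary.

If $p$ is not a break, the map which sends $p+1$ to $p$ and fixes the other elements of $[N]-p$ is an isomorphism. Hence $A+(p+1)\cong A+p$ for every $A$ avoiding $p$ and $p+1$. Under the condition, such moves transform any set into the set of the same shape which meets each block in an initial segment. So the condition is sufficient.
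\end{proof}

Suppose that the arity is at most $k$. A \emph{witness} for $p$ is a $(k-1)$-element set $A\subseteq[N]\setminus\{p,p+1\}$ such that $A+p\not\cong A+(p+1)$. By the remark on $k$-element subsets, if $N>k$ then $p$ is a break if and only if it has a witness.

\subsection{Cores}

Let $R$ be finite, of arity at most $k$. Shapes refer here to the partition into components. A set $S$ is \emph{full} if $|S\cap I|\geq\min(|I|,k)$ for every component $I$. The \emph{core} of $R$ is its restriction to a minimal full set, and is well defined up to isomorphism. Full sets are an explicit version of the fat sets of Pouzet and Thi\'ery \cite{PT}.

\begin{lemma}\label{lem:core}
If $S$ is full, the components of $R_{\restriction S}$ are the traces on $S$ of the components of $R$. In particular, full sets of different shapes are not isomorphic. Moreover, $R$ is determined up to isomorphism by its core and the sizes of its components.
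\end{lemma}

\begin{proof}
We may suppose $N>k$, since otherwise $R$ is its own core. The traces form an interval decomposition of $R_{\restriction S}$, so each component of $R_{\restriction S}$ is a union of consecutive traces. Let $p$ be a break of $R$ with witness $A$. As $S$ is full, it has subsets with the shapes of $A+p$ and $A+(p+1)$, and these subsets are not isomorphic. Hence the traces of the components of $p$ and $p+1$ do not lie in one component of $R_{\restriction S}$.

For the last assertion, the type of a $k$-element set depends only on its shape, and this shape occurs in the core.
\end{proof}

\subsection{Infinite structures}

\begin{lemma}\label{lem:infinite}
Suppose that every finite restriction of an ordered structure $R$ has at most $b$ components, of which at most $d$ have more than $n$ elements. Then $R$ has an interval decomposition into at most $b$ blocks, of which at most $d$ have more than $n$ elements.
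\end{lemma}

\begin{proof}
Say that a finite set $F$ \emph{splits} $x,y\in F$ if they lie in different components of $R_{\restriction F}$. Every finite superset of $F$ then splits them, because an interval decomposition induces one on each restriction. Set $x\equiv y$ if no finite set splits $x$ and $y$. It follows that $\equiv$ is an equivalence relation whose classes are intervals.

Two finite sets with the same shape relative to these classes have the same shape relative to the components of the restriction to their union. So the classes form an interval decomposition. Finally, every finite set $Y$ is contained in a finite set which splits all inequivalent pairs of elements of $Y$, and no equivalent pair. This gives the two bounds.
\end{proof}

\section{Least witnesses, shattering and ordered hypergraphs}\label{sec:hyper}

In this section we bound the profile from below by a number of subhypergraphs, and then we estimate this number.

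\subsection{Shattering along a chain}

Let $\Lambda$ be a finite chain and $\mathcal F$ a finite set of maps defined on $\Lambda$. We say that $\mathcal F$ \emph{shatters} $B\subseteq\Lambda$ if there are maps $f_\varepsilon\in\mathcal F$, indexed by the subsets $\varepsilon$ of $B$, with the following property: for all $\lambda\in B$ and $\varepsilon\subseteq B-\lambda$, the least point at which $f_\varepsilon$ and $f_{\varepsilon+\lambda}$ differ is $\lambda$.

This is a many-valued version of the order shattering of Anstee, R\'onyai and Sali \cite{ARS}. The next lemma adapts one half of their counting theorem; see also the reverse Sauer inequality in \cite{BR}. We include the proof.

\begin{lemma}\label{lem:shatter}
The number of sets shattered by $\mathcal F$ is at most $|\mathcal F|$.
\end{lemma}

\begin{proof}
We argue by induction on $|\Lambda|$, the case $\Lambda=\emptyset$ being clear. Let $\lambda:=\min\Lambda$. For each value $c$, let $\mathcal F_c$ consist of the restrictions to $\Lambda-\lambda$ of the maps $f\in\mathcal F$ with $f(\lambda)=c$.

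Let $B\subseteq\Lambda-\lambda$. If $\mathcal F$ shatters $B$, the corresponding maps $f_\varepsilon$ all agree at $\lambda$, so some $\mathcal F_c$ shatters $B$. If $\mathcal F$ shatters $B+\lambda$, the maps $f_\varepsilon$ with $\lambda\notin\varepsilon$ take one value at $\lambda$ and the other maps take another. Hence $\mathcal F_c$ shatters $B$ for two values of $c$. Thus the number of sets among $B$ and $B+\lambda$ shattered by $\mathcal F$ is at most the number of $c$ for which $\mathcal F_c$ shatters $B$. Summing over $B$ gives the bound $\sum_c|\mathcal F_c|=|\mathcal F|$.
\end{proof}

\subsection{The hypergraph of least witnesses}

A \emph{$k$-graph} is a pair $H=(\Omega,\mathcal E)$, where $\Omega$ is a finite chain and $\mathcal E$ is a set of $k$-element subsets of $\Omega$, the \emph{edges}. A vertex is \emph{isolated} if it lies in no edge. A \emph{subgraph} of $H$ is a $k$-graph $(S,\mathcal A)$ with $S\subseteq\Omega$ and $\mathcal A\subseteq\mathcal E$; it need not be induced. We denote by $\psi_H(n)$ the number of $n$-vertex subgraphs of $H$ up to order-preserving isomorphism.

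We compare sets of equal size colexicographically: $A\prec A'$ if the largest element of their symmetric difference is in $A'$. This linear order is preserved by increasing maps and by the addition or removal of a common element.

Let $R$ be an ordered structure of arity at most $k$ on $[N]$, with $N>k$. For a break $p$, let $A_p$ be its $\prec$-least witness, and set
\[
W_p:=A_p+(p+1).
\]
A set $U$ of breaks is \emph{independent} if $\{p,p+1\}$ is disjoint from $A_q\cup\{q,q+1\}$ for all distinct $p,q\in U$. In that case the sets $W_p$, $p\in U$, are distinct and disjoint from $U$. We obtain a $k$-graph
\[
H_U:=\bigl([N]\setminus U,\ \{W_p:p\in U\}\bigr).
\]

\begin{proposition}\label{prop:reduction}
If $U$ is independent and $n\geq k$, then $\varphi_R(n)\geq\psi_{H_U}(n)$.
\end{proposition}

\begin{proof}
Let $\Lambda$ be the set of $k$-element subsets of $[n]$, ordered by $\prec$. For an $n$-element set $S\subseteq[N]$ and $Q\subseteq[n]$, let $S[Q]$ be the set of elements of $S$ whose rank in $S$ belongs to $Q$. Let $f_S$ map each $Q\in\Lambda$ to the isomorphism type of $R_{\restriction S[Q]}$. The set $\mathcal F$ of all maps $f_S$ has $\varphi_R(n)$ elements.

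Consider an $n$-vertex subgraph $(S,\{W_p:p\in U'\})$ of $H_U$, and define $Q_p\in\Lambda$ by $S[Q_p]=W_p$. The set $B:=\{Q_p:p\in U'\}$ determines the subgraph up to isomorphism. By Lemma \ref{lem:shatter}, it suffices to prove that $\mathcal F$ shatters $B$.

For $\varepsilon\subseteq U'$, let $S_\varepsilon$ be obtained from $S$ by replacing $p+1$ with $p$ for each $p\in\varepsilon$. Since $S\cap U=\emptyset$, this is an $n$-element set. Each new element has the rank of the one it replaces, and the other elements keep their ranks. By independence, no element of a set $A_p$ with $p\in U'$ is replaced.

Fix $p\in U'$ and $\varepsilon\subseteq U'-p$, and let $r$ be the rank of $p+1$ in $S$. The sets $S_\varepsilon$ and $S_{\varepsilon+p}$ differ only at rank $r$. Hence $f_{S_\varepsilon}$ and $f_{S_{\varepsilon+p}}$ differ at $Q$ if and only if $r\in Q$ and $S_\varepsilon[Q-r]$ is a witness for $p$. Now $S_\varepsilon[Q_p-r]=A_p$ is the least of all witnesses for $p$. So the least such $Q$ is $Q_p$, as required.
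\end{proof}

\subsection{Counting subgraphs}

Two subsets $G,G'$ of a chain are \emph{separated by} a set $V$ if $G<v<G'$ or $G'<v<G$ for some $v\in V$.

\begin{lemma}\label{lem:gaps}
Let $(S,\mathcal A)$ and $(S',\mathcal A')$ be isomorphic subgraphs of a $k$-graph, with $\mathcal A\subseteq\mathcal A'$, and let $V:=\bigcup\mathcal A'$. Suppose that $(S\cup S')\setminus V$ is covered by sets $G_i$ which are disjoint from $V$ and pairwise separated by $V$. Then $\mathcal A=\mathcal A'$, and $|S\cap G_i|=|S'\cap G_i|$ for every $i$.
\end{lemma}

\begin{proof}
The two subgraphs have equally many edges, so $\mathcal A=\mathcal A'$. The isomorphism is increasing and maps $V$ onto $V$, so it fixes $V$ pointwise. Hence $S$ and $S'$ have equally many elements in each maximal interval disjoint from $V$. No such interval meets two of the sets $G_i$.
\end{proof}

The number $w_k(n)$ counts sequences of $k$-element edges with runs of isolated vertices of arbitrary lengths between them. In our main count these runs will have length $O(k)$. The next lemma shows that one extra choice at every second edge makes up for this restriction. Inequalities between power series are meant coefficientwise.

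\begin{lemma}\label{lem:series}
Let $P:=1+X+\dots+X^{2k+1}$ and $T:=X^kP$, and let $Z$ be $X^{k-1}$ or $X^{k+1}$. Then
\[
\frac{(1+T)P}{1-T(T+Z)}\ \geq\ \frac1{1-X-X^k}=\sum_{n\geq0}w_k(n)X^n.
\]
\end{lemma}

\begin{proof}
Let $w$ be the series on the right. Multiplying $(1-X-X^k)w=1$ by $P$ gives $w=P+Tw+X^{2k+2}w$. Substituting this expression into the term $Tw$, we get
\begin{equation}\label{eq:w}
w=(1+T)P+T^2w+X^{2k+2}(1+T)w.
\end{equation}
From $w=1+Xw+X^kw$ we have $Xw\leq w$ and $2X^kw\leq w$. Therefore
\begin{align*}
2X^{2k+2}Tw&\leq 2X^{2k+1}Tw\leq X^{k+1}Tw,\\
2X^{2k+2}w&\leq(X^{2k+1}+X^{2k+2})w\leq X^{k+1}Tw.
\end{align*}
So the last term of \eqref{eq:w} is at most $X^{k+1}Tw\leq ZTw$, and
\[
w\leq(1+T)P+T(T+Z)w.
\]
As $T(T+Z)$ has no constant term, iterating this inequality gives the result.
\end{proof}

\begin{proposition}\label{prop:count}
Let $n\geq k$, $d:=\lfloor n/k\rfloor$ and $M:=11d$. Suppose that a $k$-graph $H$ has non-isolated vertices $v_i$, and sets $F_i$ of $3k+1$ isolated vertices, such that
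\[
v_1<F_1<v_2<F_2<\dots<v_M<F_M.
\]
Then $\psi_H(n)\geq w_k(n)$.
\end{proposition}

\begin{proof}
For each $i$ choose an edge $E_i$ containing $v_i$; these edges need not be distinct. Take a maximal family of disjoint pairs $\{i,j\}\subseteq\{2,\dots,M\}$ with $E_i\cap E_j\neq\emptyset$. \emph{Case A} is the case where this family has at least $d$ pairs.

Otherwise, let $J$ be the set of indices in $\{2,\dots,M\}$ which lie in no pair. Then $|J|\geq9d+1$, and the edges $E_j$, $j\in J$, are pairwise disjoint. Cut the chain into $M$ intervals, the \emph{cells}, so that the $i$-th cell contains $F_i$. A cell is \emph{occupied} if it contains $\min E_j$ for some $j\in J$. In \emph{Case B} at most $2d$ cells are occupied, and in \emph{Case C} at least $2d+1$ are.

\smallskip
\noindent\textbf{Case C.}
Take $2d+1$ occupied cells, and use alternately the set $F_i$ of the cell and an edge $E_j$, $j\in J$, whose minimum is in the cell. We get pairwise disjoint edges $e_1,\dots,e_d$ and sets $G_0,\dots,G_d$ of at least $k$ isolated vertices such that
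\[
G_0<\min e_1<G_1<\dots<\min e_d<G_d.
\]
Let $0\leq j\leq d$ and let $a_0,\dots,a_j\geq0$ have sum $n-kj$. Take $a_0$ vertices from the first $\lfloor a_0/k\rfloor+1$ sets $G_i$, and then the edge whose minimum follows these sets. Take $a_1$ vertices from the next $\lfloor a_1/k\rfloor+1$ sets, and continue in this way until $j$ edges and the last $a_j$ vertices are taken. This is possible because
\[
\sum_{i=0}^j(\lfloor a_i/k\rfloor+1)\leq(d-j)+(j+1)=d+1.
\]
We obtain an $n$-vertex subgraph with $j$ edges. The minima of its edges cut its isolated vertices into groups of sizes $a_0,\dots,a_j$. Different sequences thus give non-isomorphic subgraphs, and there are $w_k(n)$ sequences.

\smallskip
\noindent\textbf{Cases A and B: choice of the edges.}
We choose distinct indices $i_0,i_1,\dots,i_{2d}$, of which $i_0$ is the least, and we set $G_t:=F_{i_t}$ and $e_t:=E_{i_t}$.

In Case A, let $i_0:=1$ and let $\{i_{2h-1},i_{2h}\}$, $1\leq h\leq d$, be pairs of our family. Thus $e_{2h}$ meets $e_{2h-1}$.

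In Case B, at least $7d+1$ indices $j\in J$ are such that the $j$-th cell is not occupied. Let $i_0$ be the least of them. Sort the others by the value of $\min E_j$ and, within each occupied cell, group these minima into consecutive triples. At most $4d$ indices are left over, so we obtain at least $d$ triples. For $1\leq h\leq d$, let $i_{2h-1}$ and $i_{2h}$ be the indices of the first and last minima of the $h$-th triple, and let $y_h$ be its middle minimum. Then
\[
\min e_{2h-1}<y_h<\min e_{2h},
\]
and $y_h$ lies in none of the edges $e_t$. The intervals $[\min e_{2h-1},\min e_{2h}]$ are pairwise disjoint and lie in occupied cells, whereas the sets $G_t$ lie in cells which are not occupied.

For $0\leq j\leq2d$ set $V_j:=e_1\cup\dots\cup e_j$. In both cases the following holds:
\begin{itemize}
\item[$(*)$] the sets $G_0,\dots,G_j$, together in Case B with the sets $\{y_h\}$ for $2h\leq j$, are disjoint from $V_j$ and pairwise separated by $V_j$.
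\end{itemize}
Indeed, if $s,t\leq j$ and $i_s<i_t$, then $t\neq0$ and $v_{i_t}\in V_j$ lies between $G_s$ and $G_t$. The vertex $y_h$ is separated from each of the other sets by $\min e_{2h-1}$ or $\min e_{2h}$.

\smallskip
\noindent\textbf{Cases A and B: the count.}
Let $s_t:=|e_t\cap V_{t-1}|$, so that $0\leq s_t\leq k$. In Case A we have $s_t\geq1$ for even $t$, and in Case B all $s_t$ are zero.

We build a subgraph as follows. Choose $j\leq2d$ and take the first $a_0$ vertices of $G_0$, where $0\leq a_0\leq2k+1$. For $t=1,\dots,j$, add the edge $e_t$ with its vertices, and make one of the following choices.
\begin{itemize}
\item Add the first $s_t+a_t$ vertices of $G_t$, where $0\leq a_t\leq2k+1$. This step brings $k+a_t$ new vertices in all.
\item In Case A, for even $t$ only, add the first $s_t-1$ vertices of $G_t$. This step brings $k-1$ new vertices.
\item In Case B, for even $t$ only, add $y_{t/2}$ and no vertex of $G_t$. This step brings $k+1$ new vertices.
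\end{itemize}

Suppose that two constructions, with $j\leq j'$ steps, give isomorphic subgraphs. By $(*)$ for $j'$ and Lemma \ref{lem:gaps}, the subgraphs have the same edges and equally many vertices in each of the sets listed in $(*)$. If $j<j'$, then $e_{j'}$ repeats an earlier edge. In that case $s_{j'}=k$, and $k\geq2$ because this edge contains two of the vertices $v_i$. The second subgraph then has at least $k-1\geq1$ vertices in $G_{j'}$ and the first has none, a contradiction. Hence $j=j'$, and the same choice was made at each step.

With the notation of Lemma \ref{lem:series}, the generating polynomial is $P$ for the choice of $a_0$, $T$ for an odd step, and $T+Z$ for an even step. Summing over all $j\geq0$ would give the series
\[
\frac{(1+T)P}{1-T(T+Z)}.
\]
The terms with $j>2d$ have degree at least $d(2k-1)+k\geq(d+1)k>n$. So the coefficient of $X^n$ in this series is the number of our constructions with $n$ vertices. By Lemma \ref{lem:series} it is at least $w_k(n)$.
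\end{proof}

\section{Proofs of Theorems \ref{thm:main} to \ref{thm:large}}\label{sec:proofs}

\subsection{Proof of Theorem \ref{thm:spread}}

Let $d:=\lfloor n/k\rfloor$ and let $B$ be a set of $33d$ breaks at mutual distances at least $6k$. Define a directed graph on $B$ by putting an arc from $q$ to $p$ when $A_q$ meets $\{p,p+1\}$.

We use a standard greedy procedure. Choose a vertex whose out-degree is at least its in-degree, delete it together with all its neighbours, and repeat in the remaining graph. The set $U$ of chosen vertices spans no arc, so it is an independent set of breaks. At each stage, the chosen vertex and its out-neighbours make up at least half of the deleted vertices. Hence the set $B'$ formed by $U$ and all out-neighbours of its elements satisfies $|B'|\geq33d/2$. For each $p\in B'$, at least one of $p$ and $p+1$ is a non-isolated vertex of $H_U$.

To each $p\in B'$ except the largest, associate the \emph{window} $[p+2,p+6k-1]$. The windows are pairwise disjoint, have $6k-2$ elements, and avoid all pairs $\{q,q+1\}$ with $q\in B$. Their elements are thus vertices of $H_U$, and those which are not isolated belong to $\bigcup_{q\in U}A_q$. This union has at most $(k-1)|B'|$ elements, so fewer than $|B'|/3$ windows contain $3k-2$ or more of them. The number of the other windows is greater than
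\[
\tfrac23|B'|-1\geq11d-1,
\]
and each of them contains at least $3k+1$ isolated vertices. Therefore $H_U$ satisfies the hypothesis of Proposition \ref{prop:count}. With Proposition \ref{prop:reduction}, we get $\varphi_R(n)\geq\psi_{H_U}(n)\geq w_k(n)$. \qed

\subsection{Proof of Theorem \ref{thm:large}}

Let $I_0<\dots<I_d$ be components with more than $n$ elements, and let $B:=\{\max I_i:i<d\}$. The elements $p$ of $B$ are breaks, and the pairs $\{p,p+1\}$ are pairwise disjoint. Two claims allow us to improve on the greedy procedure above.

\begin{claim}\label{claim:one}
If $p,q\in B$ are distinct, then $p\notin A_q$.
\end{claim}

\begin{proof}
Suppose that $p\in A_q$, and let $I$ be the component with maximum $p$. As $|I|>k=|W_q|$, the set $I\setminus W_q$ has a largest element $x$. Then $x<p$, so $x+1\in I\cap W_q$. Since $q\notin I$, we have $x\neq q$, and hence $x+1\in A_q$. As $x$ is not a break, replacing $x+1$ by $x$ changes the type of neither $A_q+q$ nor $A_q+(q+1)$. This gives a witness for $q$ smaller than $A_q$, a contradiction.
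\end{proof}

\begin{claim}\label{claim:two}
If $p,q\in B$ are distinct and $p+1\in A_q$, then $W_p\preceq W_q$.
\end{claim}

\begin{proof}
Set $A:=A_q-(p+1)$. By Claim \ref{claim:one}, the set $A+p$ has $k-1$ elements. It avoids $q$ and $q+1$ and is smaller than $A_q$, so it is not a witness for $q$. Thus $A+p+q\cong A+p+(q+1)$, while $A_q+q\not\cong A_q+(q+1)$. Hence $A+p+y\not\cong A_q+y$ for some $y\in\{q,q+1\}$. This says that $A+y$ is a witness for $p$. Therefore $W_p\preceq A_q+y\preceq W_q$.
\end{proof}

Go through $B$ in non-increasing order of $W_p$, and keep $p$ unless $p+1\in W_q$ for some $q$ already kept. Let $U$ be the set of kept breaks. By construction, $\bigcup_{q\in U}W_q$ contains $p+1$ for every $p\in B$.

The set $U$ is independent. To see this, let $q$ be kept before $p$. We know that $p+1\notin A_q$, so by Claim \ref{claim:one} it remains to exclude $q+1\in A_p$. In that case Claim \ref{claim:two} would give $W_q\preceq W_p$. Then $W_q=W_p$ would contain $p+1$, and $p$ would not have been kept.

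Write $U=\{q_1,\dots,q_u\}$, so that $u\leq d$. Let $\nu(m,g)$ be the number of ways of writing $m$ as an ordered sum of $g+1$ non-negative integers. It equals $\binom{m+g}{g}$ for $m\geq0$ and $0$ for $m<0$.

Fix $j\leq u$ with $kj\leq n$. Set $V:=W_{q_1}\cup\dots\cup W_{q_j}$ and $G_i:=I_i\setminus(V\cup U)$. Each $G_i$ has at least $n-|V|$ elements. The set $G_d$ and the $j$ sets $G_i$ with $\max I_i\in\{q_1,\dots,q_j\}$ are pairwise separated by $V$. If $j=u$, all the $d+1$ sets $G_i$ are. Take the edges $W_{q_1},\dots,W_{q_j}$ and distribute $n-|V|\geq n-kj$ further vertices among these sets. By Lemma \ref{lem:gaps}, different distributions give non-isomorphic subgraphs of $H_U$. Summing over the number $j$ of edges, we get
\[
\psi_{H_U}(n)\geq\sum_{j<u}\nu(n-kj,j)+\nu(n-ku,d).
\]
With $m:=n-ku$, Pascal's rule gives
\[
\nu(m,d)=\nu(m,u)+\sum_{j=u+1}^d\nu(m-1,j)\geq\sum_{j=u}^d\nu(n-kj,j).
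\]
Thus $\psi_{H_U}(n)\geq\sum_{j\leq d}\nu(n-kj,j)=w_{k,d}(n)$, and Proposition \ref{prop:reduction} concludes the proof. \qed

\subsection{Proof of Theorem \ref{thm:main}}

The hypothesis passes to restrictions, so by Lemma \ref{lem:infinite} it suffices to prove the two bounds for the components of a finite $R$. Let $d:=\lfloor n/k\rfloor$. If $R$ had $198kd$ breaks, taking every $6k$-th of them would contradict Theorem \ref{thm:spread}. So $R$ has at most $198kd\leq200n$ components. Since $w_{k,d}(n)=w_k(n)$, Theorem \ref{thm:large} shows that at most $d$ of them have more than $n$ elements. \qed

\subsection{Proof of Theorem \ref{thm:classes}}

Item (1) follows from Theorem \ref{thm:main}. Let $\mathscr K$ be the set of isomorphism types of cores of members of $\mathscr C$ with at least $n$ elements. By (1), these cores have at most $200kn$ elements. We first bound $|\mathscr K|$, using $\varphi_{\mathscr C}(n)<w_k(n)\leq2^n$.

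The cores in $\mathscr K$ with at most $n$ elements embed in $n$-element members of $\mathscr C$, so there are at most $4^n$ of them. If $n<t\leq200kn$, cut $[t]$ into at most $r:=400k^2$ intervals with at most $\lfloor n/k\rfloor$ elements each. Extend each union of at most $k$ of these intervals to an $n$-element set. We get at most $r^k$ sets, and a structure on $[t]$ is determined by its restrictions to them. Hence $\varphi_{\mathscr C}(t)\leq2^{nr^k}$. Altogether $|\mathscr K|\leq2^{\kappa_0n}$, where $\kappa_0$ depends only on $k$.

Let $K\in\mathscr K$ have components $J_1<\dots<J_b$, so that $b\leq200n$. To a member of $\mathscr C$ with core $K$ and components $I_1<\dots<I_b$, associate the vector $(|I_i|-|J_i|)_{i\leq b}$. By Lemma \ref{lem:core}, this vector is a complete invariant among the members with core $K$. By the same lemma and heredity, these vectors form an initial segment $D_K$ of $\NN^b$. Thus, for $m\geq n$,
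\begin{equation}\label{eq:cores}
\varphi_{\mathscr C}(m)=\sum_{K\in\mathscr K}\Bigl|\Bigl\{a\in D_K:\sum_ia_i=m-|K|\Bigr\}\Bigr|.
\end{equation}
Each term is at most $\binom{m+200n}{200n}\leq(3m/n)^{200n}$, which gives (2).

The polynomiality now follows by a classical argument (compare \cite{BBM,OP}). By Dickson's lemma, $\NN^b\setminus D_K$ has finitely many minimal elements. By inclusion and exclusion, each term of \eqref{eq:cores} is therefore eventually a polynomial in $m$.

Suppose that the sum is eventually a non-zero polynomial, of degree $d$. For every $m$, some $D_K$ contains a vector with $d+1$ coordinates greater than $m$, since otherwise \eqref{eq:cores} would give $\varphi_{\mathscr C}(t)=O(t^{d-1})$. Theorem \ref{thm:large} then yields $\varphi_{\mathscr C}(m)\geq w_{k,d}(m)$ for $m\geq k$. For $m<k$ this inequality only says that $\varphi_{\mathscr C}(m)\geq1$, which is clear. Taking $m=n$, we get $w_{k,d}(n)<w_k(n)$, that is $d<\lfloor n/k\rfloor$. \qed

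\section{Extremal examples and complements}\label{sec:last}

\subsection{Description of the extremal examples}\label{sub:examples}

We regard $k$-graphs as ordered structures with one $k$-ary relation. Let $\mathscr I_k$ be the class of $k$-graphs whose edges are pairwise disjoint intervals; for $k=3$ this is the example of \cite{HK}. Let $\mathscr I_{k,d}$ consist of its members with at most $d$ edges. These classes are hereditary. Their profiles are $w_k$ and $w_{k,d}$, with generating series
\[
\frac1{1-X-X^k}\qquad\text{and}\qquad\sum_{j=0}^d\frac{X^{kj}}{(1-X)^{j+1}}.
\]
In particular the lower bound in Theorem \ref{thm:classes}(3) is attained.

Let $R_d$ consist of $d$ edges alternating with $d+1$ very long runs of isolated vertices. The last vertex of each edge is a break, so these runs lie in $d+1$ different components. As $\varphi_{R_d}(n)\leq w_k(n)$ for every $d$, the number $w_k(n)$ in Theorem \ref{thm:main} cannot be increased. For $d=\lfloor n/k\rfloor-1$ we have $\varphi_{R_d}(n)<w_k(n)$. So neither the number $\lfloor n/k\rfloor$ of large blocks nor the bound on the degree in Theorem \ref{thm:classes} can be decreased.

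Finally, let $L_N$ be the chain $[N]$ with the unary relation formed by the even numbers. It has $N$ components. For every $k\leq n$ we have $\varphi_{L_n}(n)=1<w_k(n)$, so $200n$ cannot be replaced by $n-1$. Also $\varphi_{L_{2n-1}}(n)<2^n=w_1(n)$, since $L_{2n-1}$ has only $n-1$ even elements. Hence no absolute constant smaller than $2$ can replace $200$.

\subsection{The case of unbounded arity}

Following \cite{OP}, write $x\simeq_{\leq k,R}y$ if $A+x\cong A+y$ for every set $A$ of at most $k$ elements avoiding $x$ and $y$. Theorem 1.4 of \cite{OP} bounds $\varphi_R(n)$ from below by a constant multiple of $w_{k+1}(n)$, for large $n$, when this equivalence relation has infinitely many classes. Here is the finite form of that result.

\begin{corollary}
Let $R$ be an ordered structure, with no restriction on its signature or arity. If $\simeq_{\leq k,R}$ has more than $200n$ classes, then $\varphi_R(n)\geq w_{k+1}(n)$.
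\end{corollary}

\begin{proof}
We may suppose $n\geq k+1$. Define an ordered structure $R'$ on the same chain, with one relation for each isomorphism type of non-empty restriction of $R$ on at most $k+1$ elements. This relation consists of the increasing tuples of that type. Then $R'$ has arity at most $k+1$ and $\varphi_{R'}\leq\varphi_R$. Two elements in the same block of an interval decomposition of $R'$ are equivalent for $\simeq_{\leq k,R}$. It remains to apply Theorem \ref{thm:main} to $R'$.
\end{proof}

\subsection{The case of few components}

Let $R$ be finite, and let $\sigma_R(n)$ be the number of shapes of $n$-element sets relative to the components of $R$. Clearly $\varphi_R(n)\leq\sigma_R(n)$. Whatever the number of components, this bound is correct up to a power as long as it does not exceed $2^n$.

\begin{proposition}
Let $R$ be an ordered structure of arity at most $k$ on $N$ elements, and let $k\leq n\leq N/2$. Then
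\[
\varphi_R(n)\geq\min\bigl(\sigma_R(n),2^n\bigr)^{1/(11k^2)}.
\]
\end{proposition}

\begin{proof}
Let $b$ be the number of components. We may suppose $b\geq2$. On the set of all breaks, put an arc from $q$ to $p$ if $p=q+1$ or $A_q$ meets $\{p,p+1\}$. Out-degrees are at most $2k-1$, so every non-empty set of breaks contains one with at most $4k-2$ neighbours in that set. Hence there is an independent set of at least $\lceil(b-1)/(4k-1)\rceil\geq b/(4k)$ breaks. Shrink it if necessary to a set $U$ with
\[
\min\Bigl(\frac b{4k},\frac n{2k}\Bigr)\leq|U|\leq\frac nk.
\]
Some $n$-element set of vertices of $H_U$ contains all the edges, and it carries $2^{|U|}$ non-isomorphic subgraphs. Thus $\varphi_R(n)\geq2^{|U|}$ by Proposition \ref{prop:reduction}. If $b>n/(2k)$, this is at least $2^{n/(8k^2)}$ and we are done.

Suppose that $b\leq n/(2k)$. Then $2^b\leq\varphi_R(n)^{4k}$. Let $c\leq kb$ be the size of the core. Let $h(m)$ be the number of integer vectors $(a_I)$ with sum $m$, indexed by the components, such that $0\leq a_I\leq\max(|I|-k,0)$. Lemma \ref{lem:core} gives $h(n-c)\leq\varphi_R(n)$.

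Count the pairs $(a,I)$, where $a$ has sum $m+1$, with weight $a_I$. Decreasing $a_I$ by one shows that $(m+1)h(m+1)\leq(m+b)h(m)$. Since $n-c\geq kb$, it follows that
\[
h(m)\leq(1+1/k)^{kb}h(n-c)\leq\mathrm e^b\varphi_R(n)\qquad\text{for }n-c\leq m\leq n.
\]
A shape $(s_I)$ with sum $n$ is determined by the numbers $\min(s_I,k)$ and the vector $(\max(s_I-k,0))$. Once the former are fixed, the sum of the latter is a fixed number between $n-c$ and $n$. Therefore
\[
\sigma_R(n)\leq\bigl(\mathrm e(k+1)\bigr)^b\varphi_R(n)\leq2^{5kb/2}\varphi_R(n)\leq\varphi_R(n)^{10k^2+1},
\]
which gives the result.
\end{proof}

\end{document}
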